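\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\vol}{vol}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}

\title{A Triangulation of the $n$-Cube\\ with Positive Cotangent Weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In every dimension the cube is shown to have a triangulation in which
each edge has a strictly positive cotangent weight, although it has no
acute triangulation beyond dimension three. The construction is explicit
and applies to any polyhedron triangulated by path simplices. It yields
shape-regular meshes on which the standard Galerkin matrix of a
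convection-reaction-diffusion problem is an M-matrix, without mass lumping.
\end{abstract}

\section{Introduction}

The maximum principle for finite elements has been tied to acute angles
since the work of Ciarlet and Raviart in 1973~\cite{CR}. For
$-\Delta u+cu=f$ with constant $c>0$, the entry of the piecewise linear
Galerkin matrix that belongs to an edge is a positive mass term minus the
\emph{cotangent weight} of the edge. The classical proof needs this entry
to be nonpositive, so the weight must be strictly positive. Acute dihedral
angles guarantee this. Brandts, Korotov, and K\v{r}\'{\i}\v{z}ek sharpened
the acuteness condition in arbitrary dimension~\cite{BKK08}, and Lu, Huang,
and Qiu extended it to convection and anisotropic diffusion~\cite{LHQ}. The
subject is surveyed in~\cite{BJK}.

In high dimensions there are no meshes to which these criteria apply. The
three-dimensional cube has acute triangulations~\cite{KPP,VHZG}, but
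Kopczy\'nski, Pak, and Przytycki proved that the $n$-cube has none for
$n\ge4$~\cite{KPP}. For $n\ge5$ acute simplices cannot even surround a
vertex~\cite{Kr,KPP}. Nonobtuse triangulations of the cube do exist in every
dimension, Freudenthal's~\cite{Fr} being the usual one. In that
triangulation, however, every edge not parallel to an axis has weight zero,
so any reaction term gives its entry the wrong sign. One can lump the mass
matrix, which changes the method, or try to prove a maximum principle
without the sign condition, as in~\cite{KKN,DS}.

Acuteness is more than is needed. The weight of an edge is a sum over all
simplices that contain it, and Xu and Zikatanov observed that only the sign
of this sum matters~\cite{XZ}. This leaves the question of whether the
obstruction in dimensions $n\ge4$ is an obstruction to positive weights, or
only to the usual way of obtaining them. We know of no earlier triangulation
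of the $n$-cube with positive weights for any $n\ge4$.

We show that such triangulations exist for all $n$, and that they can be made
arbitrarily fine without degenerating. Section~\ref{sec:tri} states the result
and gives the vertices and simplices. The construction has two stages, which
are verified in Sec.~\ref{sec:method}. Section~\ref{sec:sym} assembles the
pieces and refines them by reflection, and Sec.~\ref{sec:dmp} deduces the
maximum principle.

\section{The Positive Triangulation}
\label{sec:tri}

Throughout, $n\ge2$, and triangulations are finite and face-to-face. If $K$ is
an $n$-simplex with barycentric coordinates $\lambda_v$, put
$G_K(u,v)=\ip{\nabla\lambda_u}{\nabla\lambda_v}$. The weight of an edge $uv$ of
a triangulation is
\[
w(uv)=-\sum_{K\ni u,v}\vol(K)\,G_K(u,v)
=\frac1{n(n-1)}\sum_{K\ni u,v}\vol_{n-2}(\rho_K)\cot\alpha_K ,
\]
where $\rho_K$ is the face of $K$ opposite $uv$ and $\alpha_K$ is the dihedral
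angle there. Only the first expression will be used. We call a triangulation
\emph{positive} if every edge, including every boundary edge, has positive
weight. A \emph{path simplex}, or orthoscheme, is a simplex
$\conv(q_0,\dots,q_n)$ whose \emph{legs} $q_i-q_{i-1}$ are mutually orthogonal.

\begin{theorem}\label{thm:main}
The $n$-cube has a positive triangulation with $n!\,\lfloor \mathrm{e}\,n!\rfloor$
simplices. More generally, let $\Omega\subset\RR^n$ be any polyhedron that has a
triangulation by path $n$-simplices. Then there are $\kappa>0$ and triangulations
$\mathcal T_1,\mathcal T_2,\dots$ of $\Omega$ such that
\begin{enumerate}
\item[(i)] the simplices $NK$, for $N\ge1$ and $K\in\mathcal T_N$, belong to
finitely many congruence classes;
\item[(ii)] every edge of $\mathcal T_N$ has weight at least $\kappa N^{2-n}$.
\end{enumerate}
\end{theorem}

For $n=3,4,5$ the triangulation of the cube has $96$, $1560$, and $39120$
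simplices. Everything is built from one subdivision of a single path simplex
$P=\conv(q_0,\dots,q_n)$, which we now describe.

Place $q_0$ at the origin $o$. Choose integers $0=r_0<r_1<\dots<r_n$, called
\emph{ranks}, and two small parameters $\eta>0$ and $\theta\ge0$. Put
\[
\eps_i=\eta^{\,n^{r_i}},\qquad\text{so that}\qquad
\eps_0=\eta,\quad \eps_{i+1}\le\eps_i^{\,n}.
\]
For $S\subseteq\{1,\dots,n\}$ let $L_S$ be the linear span of the $q_s$ with
$s\in S$, and let $p_S$ be the unique point of $L_S$ with
\begin{equation}\label{eq:p}
\ip{p_S}{q_s}=\eps_0-\eps_s\qquad(s\in S).
\end{equation}
In particular $p_\emptyset=o$. The vertices of the subdivision are $q_1,\dots,q_n$
and the points
\begin{equation}\label{eq:move}
p_S^\theta=(1-\theta|p_S|)\,p_S .
\end{equation}
There is one simplex for each $k\in\{0,\dots,n\}$ and each chain
$S_k\subset S_{k+1}\subset\dots\subset S_n=\{1,\dots,n\}$ with $|S_j|=j$, namely
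\begin{equation}\label{eq:K}
K=\conv\bigl(\{q_s:s\in S_k\}\cup\{p^\theta_{S_k},\dots,p^\theta_{S_n}\}\bigr).
\end{equation}
We call $S_k$ the \emph{base} of $K$. The number of simplices is
$\sum_{k=0}^n n!/k!=\lfloor \mathrm{e}\,n!\rfloor$. For $n=2$ there are five
triangles around one interior vertex.

\begin{proposition}\label{prop:one}
For all $\Lambda\ge1$ and $R\ge n$ there are $\eta,\theta,\kappa>0$ with the
following property. Whenever the legs of $P$ have lengths in
$[1/\Lambda,\Lambda]$ and $r_n\le R$, the simplices~\eqref{eq:K} triangulate $P$,
and every edge of this triangulation has weight at least $\kappa$.
\end{proposition}

\section{Method of Construction}
\label{sec:method}

This section proves Proposition~\ref{prop:one}. The first stage takes
$\theta=0$. It makes the weights of the edges at $q_1,\dots,q_n$ positive and
leaves no weight negative. The second stage raises $\theta$ and makes the
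remaining weights positive.

The points $p_S$ are the feet of the perpendiculars from one point to the faces
through $o$. Subdividing by such feet is classical; see~\cite[Theorem~3.2]{BKK07},
and see~\cite[Lemma~2.5]{Lo} for a version that, like ours, uses only some of the
faces. What is particular to the present construction is the separation of
scales in~\eqref{eq:p} and the displacement~\eqref{eq:move}.

In the notation $O(\cdot)$, $\gtrsim$, and $\asymp$, constants depend only on $n$
and $\Lambda$, and $\eta$ is taken small in terms of these.

\subsection{The subdivision}

Let $t_i=|q_i|^2$. Then $\ip{q_i}{q_j}=t_{\min(i,j)}$, and $t_j-t_i\asymp1$ for
$i<j$. Given a nonempty set $S=\{s_1<\dots<s_k\}$, put $s_0=0$ and
\[
u_i=q_{s_i}-q_{s_{i-1}},\qquad d_i=|u_i|^2=t_{s_i}-t_{s_{i-1}} .
\]
The $u_i$ form an orthogonal basis of $L_S$, and~\eqref{eq:p} gives
\begin{equation}\label{eq:x}
p_S=\sum_{i=1}^k x_iu_i,\qquad
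x_i=\frac{\eps_{s_{i-1}}-\eps_{s_i}}{d_i}\asymp\eps_{s_{i-1}} .
\end{equation}
Hence $1>x_1>\dots>x_k>x_{k+1}:=0$. The barycentric coordinates of $p_S$ in the
face $F_S=\conv(o,q_{s_1},\dots,q_{s_k})$ are $1-x_1,\ x_1-x_2,\ \dots,\ x_k$. So
$p_S$ lies in the relative interior of $F_S$, and so does $p_S^\theta$ for small
$\theta$.

Leave the faces that do not contain $o$ undivided. In order of increasing $|S|$,
triangulate $F_S$ as the cone from $p_S^\theta$ over its boundary. The facets of
$F_S$ are $\conv(q_s:s\in S)$ and the $F_{S\setminus\{s\}}$, so by induction this
produces exactly the simplices~\eqref{eq:K}. The edges are of three kinds:
\[
q_aq_b,\qquad q_sp_S^\theta\quad(s\in S),\qquad
p_S^\theta p_{S'}^\theta\quad(S\subsetneq S').
\]

We need one lower bound on distances. Suppose that $a<b$ are consecutive elements
of $S$ and that $a<m<b$. By~\eqref{eq:p} and~\eqref{eq:x},
\[
\ip{p_{S\cup\{m\}}-p_S}{q_m-q_a}
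=\eps_a-\eps_m-(\eps_a-\eps_b)\frac{t_m-t_a}{t_b-t_a}
=\eps_a\frac{t_b-t_m}{t_b-t_a}+O(\eps_m).
\]
Therefore
\begin{equation}\label{eq:leg}
|p_{S\cup\{m\}}-p_S|\gtrsim\eps_a .
\end{equation}

\subsection{The first stage}

Let $\theta=0$. Fix a simplex $K$ as in~\eqref{eq:K}, with base $S=S_k$, and write
$p_j=p_{S_j}$ and $h_j=|p_j-p_{j-1}|$. By~\eqref{eq:p}, $p_{j-1}$ is the orthogonal
projection of $p_j$ onto $L_{S_{j-1}}$. Thus the vectors $p_j-p_{j-1}$, $k<j\le n$,
are orthogonal to each other and to $L_S$, and
\begin{equation}\label{eq:pyth}
h_j^2=|p_j|^2-|p_{j-1}|^2 .
\end{equation}
Write a point of $\RR^n$ in orthogonal coordinates as
\[
\sum_{i\le k}\xi_iu_i+\sum_{j>k}y_j(p_j-p_{j-1}),\qquad \xi_{k+1}=y_{n+1}=0 .
\]
Put $\beta=(1-\xi_1)/(1-x_1)$ if $k\ge1$, and $\beta=1$ if $k=0$. Evaluation at the
vertices shows that the barycentric coordinates of $K$ are
\begin{equation}\label{eq:lam}
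\begin{aligned}
\lambda_{q_{s_i}}&=\xi_i-\xi_{i+1}-(x_i-x_{i+1})\beta, &&1\le i\le k,\\
\lambda_{p_k}&=\beta-y_{k+1},\\
\lambda_{p_j}&=y_j-y_{j+1}, &&k<j\le n .
\end{aligned}
\end{equation}
For $k\ge1$ define the positive numbers
\[
\mu_1=1+\frac{x_1-x_2}{1-x_1}\asymp1,\qquad
\mu_i=\frac{x_i-x_{i+1}}{1-x_1}=O(\eps_{s_{i-1}})\quad(2\le i\le k).
\]
Then $\nabla\lambda_{q_{s_1}}=\mu_1\nabla\xi_1-\nabla\xi_2$, and
$\nabla\lambda_{q_{s_i}}=\mu_i\nabla\xi_1+\nabla\xi_i-\nabla\xi_{i+1}$ for $i\ge2$.
Since $|\nabla\xi_i|^2=1/d_i$ and $|\nabla y_j|^2=1/h_j^2$, we obtain
\begin{align}
-G_K(q_{s_i},q_{s_j})&=\frac{\delta_{j,i+1}}{d_j}-\frac{\mu_i\mu_j}{d_1}
&&(i<j),\label{eq:qq}\\
-G_K(q_{s_i},p_k)&=\frac{\mu_i}{(1-x_1)d_1},\qquad G_K(q_{s_i},p_j)=0
&&(j>k),\label{eq:qp}\\
-G_K(p_i,p_j)&=\frac{\delta_{j,i+1}}{h_j^2}
&&(k\le i<j).\label{eq:pp}
\end{align}

By~\eqref{eq:qp}, an edge $q_sp_S$ receives a positive contribution from each
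simplex with base $S$ and nothing from the others, so its weight is positive.
By~\eqref{eq:pp}, an edge $p_Sp_{S'}$ has positive weight if $|S'|=|S|+1$. If
$|S'|\ge|S|+2$, every simplex containing it contributes exactly zero.

It remains to treat an edge $q_aq_b$ with $a<b$. The quantity~\eqref{eq:qq} depends
only on the base $S$; call it $\gamma_S$. Then
\begin{equation}\label{eq:sum}
w(q_aq_b)=\sum_{S\ni a,b}\gamma_SW_S ,
\end{equation}
where $W_S$ is the total volume of the simplices with base $S$. Such a simplex has
volume $(1-x_1)\sqrt{d_1\cdots d_k}\,h_{k+1}\cdots h_n/n!$, so
\begin{equation}\label{eq:W}
W_S\asymp\sum h_{k+1}\cdots h_n ,
\end{equation}
the sum being over the chains that start at $S$.

If $a$ and $b$ are consecutive in $S$, then $\gamma_S=1/(t_b-t_a)-O(\eta)\gtrsim1$.
If they are not, the predecessor of $b$ in $S$ is at least $a+1$, and
\[
|\gamma_S|=O(\eps_{a+1})=O(\eps_a^{\,n}).
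\]
In the second case let $S^-$ be obtained from $S$ by deleting the elements strictly
between $a$ and $b$. There are at most $n-2$ of them. Restore them one at a time in
decreasing order. Each is then inserted immediately after $a$, so by~\eqref{eq:leg}
each step has length $\gtrsim\eps_a$. Prefixing these steps to the chains that start
at $S$ and using~\eqref{eq:W}, we get $W_{S^-}\gtrsim\eps_a^{\,n-2}W_S$. It follows
that
\[
|\gamma_S|W_S=O(\eps_a^2)\,\gamma_{S^-}W_{S^-}=O(\eta^2)\,\gamma_{S^-}W_{S^-}.
\]
Each $S^-$ arises from at most $2^n$ sets $S$. Hence~\eqref{eq:sum} is positive when
$\eta$ is small enough. We fix such an $\eta$.

\subsection{The second stage}

The edges of weight zero are the $p_Sp_{S'}$ with $|S'|\ge|S|+2$. We show that their
weights have positive derivative with respect to $\theta$ at $\theta=0$. A dot denotes
this derivative.

In a simplex $K$, the vertex $v$ has velocity $-f_vv$, where $f_v=|v|$ for $v=p_j$ and
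$f_v=0$ for $v=q_s$. Let $f=\sum_vf_v\lambda_v$. To first order, $K$ is moved by the
affine map $z\mapsto z-\theta\sum_vf_v\lambda_v(z)\,v$. Gradients transform by the
inverse transpose of its linear part, and
$\ip{v}{\nabla\lambda_u}=\lambda_u(v)-\lambda_u(o)$. Thus
\[
(\nabla\lambda_u)^{\textstyle\cdot}
=\sum_vf_v\ip{v}{\nabla\lambda_u}\nabla\lambda_v
=f_u\nabla\lambda_u-\lambda_u(o)\nabla f .
\]
Now let $k\le i$ and $i+2\le j\le n$. We have $G_K(p_i,p_j)=0$ by~\eqref{eq:pp} and
$\lambda_{p_j}(o)=0$ by~\eqref{eq:lam}, so
\begin{equation}\label{eq:dot}
-\dot G_K(p_i,p_j)=\lambda_{p_i}(o)\,\ip{\nabla f}{\nabla\lambda_{p_j}} .
\end{equation}
The first factor is zero if $i>k$, and equals $\beta(o)>0$ if $i=k$. By~\eqref{eq:lam}
and~\eqref{eq:pyth} the second factor is
\[
\frac{|p_j|-|p_{j-1}|}{h_j^2}-\frac{|p_{j+1}|-|p_j|}{h_{j+1}^2}
=\frac1{|p_{j-1}|+|p_j|}-\frac1{|p_j|+|p_{j+1}|},
\]
where the subtracted term is absent if $j=n$. This is positive, because $|p_j|$ is
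strictly increasing in $j$.

The change in $\vol(K)$ has no first-order effect, since it multiplies
$G_K(p_i,p_j)=0$. So every simplex containing $p_Sp_{S'}$ makes a nonnegative
contribution to $\dot w(p_Sp_{S'})$, and those with base $S$ make a positive one. There
is at least one of the latter, so $\dot w(p_Sp_{S'})>0$.

The weights are smooth functions of $\theta$ and of the leg lengths. The lengths range
over a compact set, and there are finitely many choices of ranks. For each edge, either
$w>0$ at $\theta=0$ for all these data, or $w=0$ and $\dot w>0$ for all of them. One
small $\theta>0$ therefore makes all weights positive, with a uniform lower bound
$\kappa$. This proves Proposition~\ref{prop:one}.\qed

\section{Symmetries and Refinement}
\label{sec:sym}

Call a triangulation by path simplices \emph{centered} if some of its vertices are
designated as centers, in such a way that each simplex contains exactly one center and
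that center is an end of its path. In each simplex take the center as $q_0$. List the
distances $|q_i-q_0|$ that occur anywhere in the triangulation in increasing order,
starting from $0$, and let $r_i$ be the position of $|q_i-q_0|$ in this list.

Subdivide all simplices by Proposition~\ref{prop:one}, with the same $\eta$ and $\theta$.
A face without a center is not subdivided. On a face with a center, the
points~\eqref{eq:move} depend only on that face. The subdivisions therefore fit together.
The weight of an edge is the sum of its weights in the path simplices that contain it, so
it is at least $\kappa$.

Freudenthal's triangulation of $[0,1]^n$ consists of the $n!$ path simplices
$1\ge z_{\pi(1)}\ge\dots\ge z_{\pi(n)}\ge0$. It is centered, with the origin as its only
center. This proves the first assertion of Theorem~\ref{thm:main}. The resulting
triangulation is invariant under permutations of the coordinates.

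For the second assertion, start with any triangulation of $\Omega$ by path simplices. A
simplex $Q$ of it, with initial vertex $q_0$ and legs $\ell_1,\dots,\ell_n$, consists of
the points
\[
q_0+\frac1{2N}\sum_iz_i\ell_i,\qquad 2N\ge z_1\ge\dots\ge z_n\ge0 .
\]
Cut it by the hyperplanes $z_i\in\ZZ$ and $z_i\pm z_j\in2\ZZ$, which are the mirrors of the
cubical reflection group in these coordinates. The facets of $Q$ lie on such hyperplanes.
Each unit cube of the integer grid has exactly one corner $z^*$ whose coordinates are all
even, and the mirrors cut this cube along $|z_i-z_i^*|=|z_j-z_j^*|$. Hence the pieces are
path simplices that start at $z^*$, and their legs are the vectors $\pm\ell_i/2N$ in some
order. Declare the points $z^*$ to be the centers.

These refinements agree on common faces. Indeed, on a facet $z_1=2N$, $z_i=z_{i+1}$, or
$z_n=0$, the mirrors and the centers restrict to those defined by the legs of that facet,
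and by induction the same holds on every face. The path of a face is determined by its
right angles up to reversal. Reversal of an $m$-dimensional face replaces $z_i$ by
$2N-z_{m+1-i}$, which preserves both the mirrors and the centers.

We have obtained a centered triangulation. After magnification by $2N$, its legs have the
original lengths $|\ell_i|$. The distances from the centers lie in a finite set independent
of $N$, and we use this set to assign the ranks. Apply Proposition~\ref{prop:one} at this
scale, with parameters independent of $N$, and shrink the result back to obtain
$\mathcal T_N$. Only finitely many subdivided simplices occur up to congruence, which
gives~(i). Weights scale as the $(n-2)$nd power of length, which gives~(ii). This completes
the proof of Theorem~\ref{thm:main}.\qed

\section{The Maximum Principle}
\label{sec:dmp}

Consider the problem $-\operatorname{div}(A\nabla u)+\ip{b}{\nabla u}+cu=g$ in $\Omega$ with
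Dirichlet boundary conditions, where $b$ and $c$ are bounded and $c\ge0$. Let $\phi_i$ be the
piecewise linear nodal basis of a triangulation, and let
\[
B_{ij}=\int_\Omega\ip{A\nabla\phi_j}{\nabla\phi_i}
+\ip{b}{\nabla\phi_j}\,\phi_i+c\,\phi_j\phi_i .
\]
A Galerkin solution $u_h=\sum_jU_j\phi_j$ has prescribed values at the boundary vertices and
satisfies $\sum_jB_{ij}U_j=\int g\phi_i$ at each interior vertex $i$.

\begin{theorem}\label{thm:dmp}
Let $A$ be continuous and positive definite on $\Omega$. Suppose either that $\Omega$ is as
in Theorem~\ref{thm:main} and $A$ is a scalar function times the identity, or that
$\Omega=[0,1]^n$ and $A$ is diagonal. There are shape-regular, quasi-uniform triangulations
$\mathcal T_N$ of mesh size $O(1/N)$, and constants $N_0$ and $\delta>0$, all independent of
$b$, $c$, and the data, with the following property. If $N\ge N_0$ and
\[
\|b\|_\infty/N+\|c\|_\infty/N^2\le\delta,
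\]
then $B_{ij}<0$ for every edge $ij$. The Galerkin solution exists and is unique, the interior
block of $B$ is a nonsingular M-matrix, and $g\le0$ implies
\[
\max_\Omega u_h\le\max\bigl(0,\max_{\partial\Omega}u_h\bigr).
\]
\end{theorem}

\begin{proof}
In the scalar case use the triangulations of Theorem~\ref{thm:main}. In the diagonal case,
refine Freudenthal's triangulation by mirrors as in Sec.~\ref{sec:sym}. Subdivide each path
simplex with center $o$ in the coordinates $2NA(o)^{-1/2}(z-o)$, using the ranks $r_i=i$.
Its legs are parallel to the axes, so it is a path simplex in these coordinates too, and the
leg lengths lie in a fixed compact interval. Proposition~\ref{prop:one} thus applies with
fixed parameters. The subdivisions fit together, because a subdivided face contains $o$, all
simplices around $o$ use the same coordinates, and the rank of a vertex is the number of
coordinates in which it differs from $o$. After magnification by $N$ the simplices range over
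a compact family of nondegenerate shapes.

In both cases, let $P$ be a path simplex with center $o$ that contains the edge $ij$.
Proposition~\ref{prop:one} and a linear change of variables give
\[
\int_P\ip{A(o)\nabla\phi_j}{\nabla\phi_i}\le-\kappa'N^{2-n},
\]
with $\kappa'>0$ independent of $N$ and $P$. Since $\vol(P)=O(N^{-n})$ and
$|\nabla\phi_i|=O(N)$, the contribution of $P$ to $B_{ij}$ differs from this integral by at
most a constant times
\[
N^{2-n}\Bigl(\max_P\|A-A(o)\|+\|b\|_\infty/N+\|c\|_\infty/N^2\Bigr).
\]
By uniform continuity of $A$, the contribution is negative for suitable $N_0$ and $\delta$.
Hence $B_{ij}<0$.

The rest is the standard argument~\cite{CR,BJK}. Suppose that $\sum_jB_{ij}U_j\le0$ at all
interior vertices, and that $u_h$ attains a maximum $M\ge0$ at an interior vertex $i$. Since
$\sum_jB_{ij}=\int c\phi_i$,
\[
0\ge\sum_jB_{ij}U_j=\sum_{j\ne i}B_{ij}(U_j-M)+M\int_\Omega c\phi_i .
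\]
Every term on the right is nonnegative, so $U_j=M$ at all neighbors of $i$. Repeating this
along a path of edges, we reach a boundary vertex with value $M$. This proves the stated
inequality. Applied to $\pm u_h$ with zero data, it shows that the interior block is
invertible. Applied with zero boundary values and an arbitrary nonpositive right-hand side,
it shows that the inverse is nonnegative.
\end{proof}

\section{Conclusions}

The nonexistence of acute triangulations in dimensions four and higher does not prevent the
standard Galerkin matrix from having the classical sign pattern. Besides the cube,
Theorem~\ref{thm:main} covers every finite union of grid cubes. It also covers the regular
polytopes and the nonobtuse simplices, which are triangulated by path simplices when
perpendiculars are dropped from the center or from an interior point~\cite{BKK07}. Reflecting
the triangulated cube in its facets gives a periodic positive triangulation of $\RR^n$.
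Replacing $c$ by $c+1/\tau$ in Theorem~\ref{thm:dmp} shows that the backward Euler method with
the consistent mass matrix preserves nonnegativity on fine meshes, provided that the time step
$\tau$ is at least a constant times $N^{-2}$.

The result is an existence theorem, and its constants are poor. The subdivision uses scales as
small as $\eta^{\,n^{n-1}}$ even for the cube, so $\kappa$, $\delta$, and the shape-regularity
constant deteriorate very quickly with $n$. How large can the smallest weight be made? How few
simplices can a positive triangulation of the $4$-cube have?

We have not treated arbitrary polytopes. Lotz has recently proved Hadwiger's conjecture that
every simplex can be dissected into path simplices~\cite{Lo}, but a dissection need not be
face-to-face. A face-to-face version of his theorem for polytopes would extend
Theorem~\ref{thm:main} to all of them at once. Nor have we treated diffusion tensors whose
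principal axes rotate from point to point. It would be interesting to know whether
Theorem~\ref{thm:dmp} holds for them in every dimension.

\end{document}
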